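\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\nab{\nabla}\def\pr{\partial}\def\la{\lambda}\def\La{\Lambda}\def\De{\Delta}
\def\Th{\Theta}\def\th{\theta}\def\ga{\gamma}\def\Ga{\Gamma}\def\ep{\epsilon}\def\si{\sigma}
\def\qf{\mathfrak q}\def\pf{\mathfrak p}\def\pft{\widetilde{\mathfrak p}}
\def\dk{\mathfrak d}\def\jk{\mathfrak j}\def\qb{\overline q}\def\ethb{\overline{\eth}}
\def\TT{\mathcal T}\def\CC{\mathcal C}\def\cA{\mathcal A}\def\RR{\mathcal R}\def\NN{\mathcal N}
\def\sE{\mathsf E}\def\sJ{\mathsf J}\def\sN{\mathsf N}\def\sX{\mathsf X}\def\sG{\mathsf G}
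\def\un{\underline}\def\err{\mathrm{Err}}\def\tr{\mathrm{tr}}\def\Res{\operatorname{Res}}
\def\C{\mathbb C}

\begin{document}
\title{An optimal Regge--Wheeler equation for perturbations of Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Regge--Wheeler equation of Giorgi, Klainerman and Szeftel is coupled to the Teukolsky variable by a linear term of the same differential order as its unknown. We construct a Chandrasekhar transformation for which the coupling is two orders lower than the unknown, decays faster in $r$, and is proportional to $am$. A variant has a real potential. Both hold in nonlinear perturbations of Kerr with $|a|<m$. We then prove that, for $a\neq0$, two orders is optimal among stationary axisymmetric differential operators of any order and among all potentials. In particular no such operator leads to a closed Regge--Wheeler equation.
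\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Regge--Wheeler equation in perturbations of Kerr}

The extreme curvature component $A$ of a perturbation of Kerr satisfies the Teukolsky equation \cite{Teu}. In Schwarzschild, the Chandrasekhar transformation turns it into the closed, Lagrangian, Regge--Wheeler equation \cite{Ch,DHR}. The transformation was carried over to linear theory on Kerr in \cite{Ma,DHR2}, and to the nonlinear setting by Giorgi, Klainerman and Szeftel \cite{GKS20}. Their main theorem provides a tensor $\qf=q\qb^3(\nab_3^2A+\dots)$, where $q=r+ia\cos\th$, such that
\begin{equation}\label{gRW}
\square_2\qf-\frac{4ia\cos\th}{|q|^2}\nab_{\mathbf T}\qf-V\qf=L_\qf[A]+\err[\square_2\qf],\qquad
L_\qf[A]=\frac a{r^3}\,\dk^{\le1}(r^3\nab_3A,\,r^2A).
\end{equation}
Here $V=O(r^{-2})$ is complex, and the main nonlinear terms in $\err[\square_2\qf]$ are
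\begin{equation}\label{errq}
r^2\dk^{\le2}(\Ga_g\cdot(A,B)),\qquad \nab_3\big(r^3\dk^{\le2}(\Ga_g\cdot(A,B))\big),\qquad \dk^{\le1}(\Ga_g\cdot\qf).
\end{equation}
In \cite[Section 5.2]{GKS22} the lower order part of $\qf$ is adjusted so that $V$ is real and $L_\qf$ is explicit. We use that choice of $\qf$. It underlies the proof of stability for $|a|\ll m$, and the wave--transport system \cite{Sz2} used by Szeftel for $|a|<m$ \cite{Sz1}.

In all these works the coupling $L_\qf[A]$ is of second order in $A$, like $\qf$ itself. One would like to remove it. We determine exactly how far its order can be lowered.

\subsection{Short summary of the formalism}

We use the notation of \cite{GKS20,GKS22} for null frames, Ricci coefficients and curvature. An anti-self dual symmetric traceless $s$-tensor $U$ is identified with $U_{1\dots1}$ and said to have spin $s$. Its conjugate has spin $-s$. The operators $\eth=\nab_1+i\nab_2$ and $\ethb=\nab_1-i\nab_2$ raise and lower the spin, and $\dk=\{\nab_3,r\nab_4,r\eth,r\ethb\}$.

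A perturbation of $Kerr(a,m)$ is a vacuum spacetime with a null frame, functions $r\ge r_0>0$ and $\cos\th$, and a spin $1$ quantity $\jk$ with $|\jk|^2=\sin^2\th$. In Kerr $\jk=i\sin\th$; it is $|q|\mathfrak J$ in \cite{GKS22}. A check denotes the difference from the Kerr value in the ingoing principal frame, where $e_3(r)=-1$ and $\un\omega=0$. We group the small quantities as
\begin{align*}
\Ga_g&:\ r\Xi,\ \widehat X,\ (\tr X)^\vee,\ (\tr\un X)^\vee,\ \check Z,\ \check{\un H},\ \check\omega,\ r\check P,\ rB,\ r^{-1}(e_4r)^\vee,\ r^{-1}\nab r,\ e_4\cos\th,\ (\nab_4\jk)^\vee,\\
\Ga_b&:\ \check H,\ \widehat{\un X},\ \un\Xi,\ \un\omega,\ r\un B,\ r^{-1}(e_3r)^\vee,\ e_3\cos\th,\ (\nab\cos\th)^\vee,\ (\nab_3\jk)^\vee,\ (\nab\jk)^\vee,
\end{align*}
with the convention $r^{-1}\Ga_b\subset\Ga_g\subset\Ga_b$. Let $\CC$ be the class of coefficients $f\jk^n$ and $f\overline\jk{}^n$, where $f(1/r,\cos\th)$ is smooth up to $1/r=0$. Schematic linear terms have coefficients in $\CC$. In error terms, $\dk^{\le n}(F\cdot G)$ is a sum of products $\dk^iF\cdot\dk^jG$ with $i+j\le n$. There we also suppress factors $\dk^i(r\Ga_b)$ and $\dk^i(r^2\Ga_g)$, which are bounded under the usual bootstrap assumptions.

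\subsection{Statement of the main theorems}

\subsubsection{The improved Regge--Wheeler equations}

Set $z=-ia\cos\th$ and $u=\qb^4r^{-2}A$. On quantities of spin $s$, define the spin lowering operators
\[
\sJ=-a\frac q{|q|}\,\overline\jk,\qquad \sE=q\,\ethb-\frac sq\sJ,
\]
and let
\[
\sN_2=\sE^2+\frac4q\sJ\sE+\frac6{q^2}\sJ^2,\qquad
\sN_1=-\frac4q\sE^2-\frac{12}{q^2}\sJ\sE-\frac{12}{q^3}\sJ^2,\qquad
\sN_0=\frac6{q^2}\sE^2+\frac{12}{q^3}\sJ\sE.
\]
Our main quantity is the following scalar, which is of fourth order in $A$:
\begin{equation}\label{defp}
\pf=\sN_2\Big(\frac\qb q\qf\Big)+(4r\sN_2+r^2\sN_1)\Big(\frac2r-\nab_3\Big)u+(r^2\sN_0-6\sN_2)u.
\end{equation}
For $a=0$ it is $(r\ethb)^2\qf$.

\begin{theorem}\label{thm1}
In a perturbation of $Kerr(a,m)$, $|a|<m$, the following hold.
\begin{enumerate}
\item The scalar $\pf$ satisfies $\square_{\mathbf g}\pf-4P\pf=L[A]+\err_4$, where $L$ is the second order operator
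\[
L[A]=\frac{24m}{|q|^2q^4}\Big(r\sJ^2\nab_3^2-2\qb\,\sJ\sE\nab_3+z\sE^2-\frac{5z-r}q\sJ^2\nab_3-\frac{5r-z}q\sJ\sE\Big)(\qb^4A).
\]
In Kerr it has the form $am\,r^{-4}\big(\dk^{\le1}(r^3\nab_3A)+\dk^{\le2}(r^2A)\big)$.
\item There is a scalar $\pft=\dk^{\le6}\qf+\dk^{\le7}u$ of order $8$ in $A$, see \eqref{defpt}, which satisfies the equation with real potential $\square_{\mathbf g}\pft-4\rho\,\pft=\widetilde L[A]+\err_8$. Here $\widetilde L$ has order at most $6$:
\[
\widetilde L[A]=am\,r^{-3}\big(\dk^{\le4}\qf+\dk^{\le5}(r^3\nab_3A)+\dk^{\le6}(r^2A)\big).
\]
\end{enumerate}
With $n=N+2$, the error terms are
\begin{equation}\label{err}
\err_N=\dk^{\le N-2}\err[\square_2\qf]+\dk^{\le n}\big(\Ga_g\cdot(\qf,r^3\nab_3A,r^2A,r^2B)\big)+\dk^{\le n}\nab_3\dk^{\le n}(r^2\Ga_b\cdot A).
\end{equation}
\end{theorem}

\begin{remark}
Commuting \eqref{gRW} with derivatives would give couplings of orders $4$ and $8$, in place of $2$ and $6$. The new left hand sides are scalar and have no first order term. The new nonlinear terms have the weights of \eqref{errq}. Indeed $r^{-1}\Ga_b\subset\Ga_g$, and $r^3\nab_3A=r^2\dk^{\le1}(A,B)+\Ga_g$ by the Bianchi identity.
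\end{remark}

\subsubsection{Optimality}

In Kerr, the Regge--Wheeler operator of spin $s$ with potential $V(r,\th)$ is
\[
\mathcal P_{s,V}=\square_{\mathbf g}+\frac{2is}{|q|^2}\Big(\frac{\cos\th}{\sin^2\th}\pr_\varphi-a\cos\th\,\pr_t\Big)-V.
\]
The left side of \eqref{gRW}, projected on $\qf_{11}$, is of this form with $s=2$ \cite{GKS20}. The operators in Theorem \ref{thm1} have $s=0$.

\begin{definition}
A transformation of order $N$ is a differential operator $Q$ of order $N$ with smooth coefficients, defined for $(r,\th)$ in some open set of the exterior. It is required to commute with $\pr_t$ and $\pr_\varphi$, and its principal symbol must not vanish identically on null covectors. It gains $\delta$ derivatives for $\mathcal P_{s,V}$ if there is an operator $L$ of order at most $N-\delta$ with $\mathcal P_{s,V}Q\alpha=L\alpha$ for all local solutions $\alpha$ of the spin $+2$ Teukolsky equation.
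\end{definition}

The condition on the symbol is a normalization. Any invariant operator which does not annihilate all solutions can be reduced, using the equation, to one which satisfies it. In \eqref{gRW} the gain is $0$, and in Theorem \ref{thm1} it is $2$.

\begin{theorem}\label{thm2}
Let $am\ne0$, let $s$ be an integer with $|s|\le2$, and let $V(r,\th)$ be any smooth complex function. Let $Q$ be a transformation of any order.
\begin{enumerate}
\item If $s\neq0$, then $Q$ cannot gain one derivative for $\mathcal P_{s,V}$.
\item If $s=0$, then $Q$ cannot gain three derivatives for $\mathcal P_{0,V}$.
\end{enumerate}
In particular no transformation maps Teukolsky solutions to solutions of a closed equation $\mathcal P_{s,V}\psi=0$.
\end{theorem}

Thus the passage to spin $0$ in Theorem \ref{thm1} is forced, and its gain is optimal.

\subsection{Earlier work}

The operator $\square-4P$ is the operator $\square+8\Psi_2$ of Aksteiner and Andersson \cite{AA}. There it acts on the gauge dependent linearized middle curvature component, and the equation has a gauge source. Their equation and the Hertz potential construction \cite{CK,Wald} suggested our fourth order operator. The spin $1$ case of Proposition \ref{propQ} is the classical Debye potential formula \cite{CK} for solutions of the Fackerell--Ipser equation \cite{FI}. The $\mathfrak{sl}_2$ covariance used to prove it is familiar from \cite{Tu}.

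Shlapentokh-Rothman and Teixeira da Costa \cite[Section 3.2]{SR} observe that the radial transformations they use do not decouple when $a\ne0$. Theorem \ref{thm2} treats all differential operators. Its last step is inspired by the trivial monodromy conditions of \cite{DG,CFV}. It does not cover the frequency dependent radial equations of \cite{CD,SN}, nor wave operators with other first order terms. We prove identities and obstructions only, and no decay estimates.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{secK} contains the operator identities in Kerr.
\item Section \ref{secP} extends them to perturbations and proves Theorem \ref{thm1}.
\item Section \ref{secO} proves Theorem \ref{thm2}.
\end{itemize}

\section{The transformations in Kerr}\label{secK}

We assume $a\ne0$ and work off the axis. The tensorial identities extend to the remaining cases by continuity.

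\subsection{The operators in separated form}

In Boyer--Lindquist coordinates we have $q=r-z$ and $\qb=r+z$. Let
\[
\De=r^2-2mr+a^2,\qquad \Th=z^2+a^2,\qquad K(x)=(x^2+a^2)\pr_t+a\pr_\varphi,
\]
\[
D_r=\pr_r-\frac{K(r)}\De=-e_3,\qquad D_z=\pr_z-\frac{K(z)}\Th=\frac{|q|}{ia\sin\th}(e_1-ie_2).
\]
The fields $D_r,D_z,\pr_t,\pr_\varphi$ commute. Define
\[
T^r_s=\De D_r^2+(1-s)\De'D_r+2K(r)D_r+(1-2s)K'(r),
\]
define $T^z_s$ in the same way with $(z,\Th)$ in place of $(r,\De)$, and let $\TT_{s,s'}=T^r_s-T^z_{s'}$. Then
\begin{equation}\label{box}
|q|^2\square_{\mathbf g}=\TT_{0,0},\qquad |q|^2\mathcal P_{s,V}=\Th^{-s/2}\TT_{0,s}\Th^{s/2}+\text{a function of }(r,\th).
\end{equation}
The Teukolsky operator for $\alpha^{[+2]}$, see \cite[Appendix A]{GKS20}, is
\[
\Big(T_0^r+2\De'D_r+\frac{4\De'K}\De-4K'+2\Big)-\Big(T_0^z+\frac{2\Th'K}\Th-4K'-\frac{\Th'^2}\Th\Big).
\]
Conjugation by $\De^2\Th$ turns the two brackets into $T_2^r-2$ and $T_2^z-2$. So the Teukolsky equation reads
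\begin{equation}\label{teuk}
\TT_{2,2}\Phi=0,\qquad \Phi=\De^2\Th\,\alpha^{[+2]}=\sJ^2(\qb^4A).
\end{equation}

For $U$ of spin $s$, with $\sJ=ia\sin\th\,q/|q|$, the connection of the frame $(e_1,e_2)$ gives
\[
\nab_3U=e_3U+is\frac{a\cos\th}{|q|^2}U,\qquad \ethb U=(e_1-ie_2)U+s\frac{r^2+a^2}{|q|^3}\cot\th\;U.
\]
It follows that
\begin{equation}\label{dict}
D_r(\sJ^sU)=-\sJ^s\nab_3U,\qquad D_z(\sJ^sU)=\sJ^{s-1}\sE U.
\end{equation}
In the same way $T^z_s$ corresponds to $-(\qb\,\eth+r^{-1}\CC)\sE+2(1-2s)z\pr_t$. This operator is regular on the axis and has the form $\dk^{\le2}$.

\subsection{The fourth order transformation}

Let $V_\pm=2m(r\pm z)(r\mp z)^{-2}$, so that $V_+=-|q|^2P$ and $V_++V_-=-2|q|^2\rho$. With $C_s=q^2D_rD_z+(2s-1)q(D_r-D_z)$, set
\begin{align*}
Q_1&=q^{-2}C_1,& Q_1'&=q^{-2}(C_1-2),\\
Q_2&=q^{-4}C_2(C_2-10),& Q_2'&=q^{-4}(C_2-6)(C_2-12).
\end{align*}
Expanding,
\begin{equation}\label{Q2}
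Q_2=D_r^2D_z^2+\frac4q(D_r-D_z)D_rD_z+\frac6{q^2}(D_r-D_z)^2-\frac{12}{q^3}(D_r-D_z).
\end{equation}

\begin{proposition}\label{propQ}
We have $(\TT_{0,0}+V_+)Q_1=Q_1'\TT_{1,1}$ and $(\TT_{0,0}+4V_+)Q_2=Q_2'\TT_{2,2}+R$, where
\[
R=\frac{24m}{q^4}\Big(rD_r^2+2(r+z)D_rD_z+zD_z^2+\frac{5z-r}qD_r-\frac{5r-z}qD_z\Big).
\]
\end{proposition}

\begin{proof}
Replace $\De,\Th,K$ by quadratic polynomials $f_1,f_2,K$ with $f_1-f_2=c_0+c_1x$, and replace $V_+$ by $-q^{-2}(2c_0+c_1(r+z))$. Add $\frac16(2s-1)(s-1)f''$ to each $T_s$; these terms cancel in $\TT_{s,s}$. The defect
\[
(\TT_{0,0}+s^2V_+)Q_s-Q_s'\TT_{s,s}
\]
is then linear in $(f_1,f_2,K)$.

\emph{Constant coefficients.} Write $D_r=\tau+\pr$, $D_z=\tau-\pr$ and $\vartheta=q\pr$. Thus $\tau$ commutes with $q$, and $\pr$ acts as $\pr_q$. We have
\begin{align*}
Q_1&=\tau^2-q^{-2}\vartheta(\vartheta-3),\qquad Q_1'=\tau^2-q^{-2}(\vartheta-1)(\vartheta-2),\\
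Q_2&=\tau^4-2\tau^2q^{-2}\vartheta(\vartheta-5)+q^{-4}\vartheta(\vartheta-2)(\vartheta-5)(\vartheta-7),\\
Q_2'&=\tau^4-2\tau^2q^{-2}(\vartheta-1)(\vartheta-4)+q^{-4}(\vartheta-1)(\vartheta-3)(\vartheta-4)(\vartheta-6).
\end{align*}
Evaluating on powers of $q$, we find $\pr Q_s=Q_s'\pr$ and
\[
(\tau^2+\pr^2-2s^2q^{-2})Q_s-Q_s'(\tau^2+\pr^2)=
\begin{cases}0,&s=1,\\ 24q^{-4}\big(q^{-2}\vartheta(\vartheta-5)-3\tau^2\big),&s=2.\end{cases}
\]
For $(f_1,f_2,K)=(0,0,1)$, $(1,1,0)$, $(1,-1,0)$, the operator $\TT$ is $4\pr$, $4\tau\pr$, $2(\tau^2+\pr^2)$. So the defect vanishes in the first two cases, and in the third if $s=1$. In the third case with $s=2$ it is $-24q^{-4}R_0$, where
\[
R_0=D_r^2+4D_rD_z+D_z^2+4q^{-1}(D_r-D_z).
\]

\emph{Covariance.} Let $M_s=r^2D_r+z^2D_z-(2s-1)(r+z)$. Then $[M_s,C_s]=0$ and $M_0q^{-2s}=q^{-2s}M_s$. Hence $M_0Q_s=Q_sM_s$, and likewise for $Q_s'$. If $f_i$ and $K$ have degree at most one, commuting $\TT_{s,s}$ with $M_s$ replaces $f_i$ by $x^2f_i'-4xf_i$ and $K$ by $x^2K'-2xK$. For constant $f_1-f_2$ the potential transforms accordingly.

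Two commutations show that the defect vanishes for all quadratic $K$ and $f_1=f_2$. One commutation shows that for $(-mx,mx,0)$ it is $0$ if $s=1$, and $-6mq^{-4}[M_2,R_0]=R$ if $s=2$. Kerr is the sum of these two cases.
\end{proof}

By \cite[Proposition 5.2.4]{GKS22}, $(\qb/q)\qf=r^2\nab_3^2u$ in Kerr. Together with \eqref{dict} and \eqref{Q2}, this gives $\pf=Q_2\Phi$ and $|q|^2L[A]=R\Phi$. So Proposition \ref{propQ} is the linear version of Theorem \ref{thm1}(1).

\subsection{A real potential}

Write $\TT=\TT_{0,0}$ and $\mathcal K=T_0^z$, which commute. Let
\[
G_\pm=\frac{\De\pr_r\mp\Th\pr_z}{r\mp z},\qquad \sG=G_+-G_-,\qquad W=V_+-V_-,\qquad \phi=2mr\big(q^{-2}-\qb^{-2}\big).
\]
Since $[T_0^r,\De\pr_r]=\De'T_0^r+2KK'$, and similarly in $z$, we get
\begin{equation}\label{commG}
[\TT,G_\pm]=b_\pm\TT+V_\pm(\mathcal K-G_\pm)+2\pr_t\big(K(r)-K(z)\big),\qquad b_\pm=\frac{\De'}{r\mp z}-\frac{2\De}{(r\mp z)^2}.
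\end{equation}
Hence $[\TT,\sG]=b\TT+W\mathcal K+G'$, with $b=b_+-b_-$ and $G'=V_-G_--V_+G_+$. Direct differentiation gives
\[
G'-(\pr_zW)\Th\pr_z=(\pr_r\phi)\De\pr_r-(\pr_z\phi)\Th\pr_z.
\]
Therefore $2G'-[\mathcal K,W]-[\TT,\phi]$ has order zero. For a solution $\Phi$ of \eqref{teuk}, set $\pf_j=Q_2(T_2^z)^j\Phi$ and
\begin{equation}\label{defpt}
\pft=\pf_2+(3\sG-\phi)\pf_1+(2\sG^2-\mathcal K\sG)\pf_0.
\end{equation}

\begin{proposition}\label{propreal}
In Kerr, $\pft=\dk^{\le6}\qf+\dk^{\le7}u$, and $(\square_{\mathbf g}-4\rho)\pft=\widetilde L[A]$ with $\widetilde L$ as in Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{defp}. Indeed $T_2^z$ commutes with $r$ and $D_r$, and
\[
\sG=-2ia|q|^{-2}(\cos\th\,\De\pr_r-r\sin\th\,\pr_\th)
\]
has the form $a\dk$.

Let $H=\TT+4V_+$, so that $|q|^2(\square_{\mathbf g}-4\rho)=H-2W$. By Proposition \ref{propQ}, $H\pf_j$ has order $2+2j$ in $\Phi$. Also $\mathcal KQ_2-Q_2T_2^z$ has order $4$, by \eqref{shift} below. Thus $\mathcal K\pf_j-\pf_{j+1}$ and $\TT\pf_j$ have order $4+2j$. Modulo terms of order $6$, we obtain
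\begin{align*}
H\pf_2&=0,& H\sG\pf_1&=W\pf_2+G'\pf_1,\\
H\phi\pf_1&=[\TT,\phi]\pf_1,& H\mathcal K\sG\pf_0&=W\pf_2+([\mathcal K,W]+G')\pf_1,\\
H\sG^2\pf_0&=2W\sG\pf_1,& W\pft&=W\pf_2+2W\sG\pf_1.
\end{align*}
Adding up, $(H-2W)\pft=(2G'-[\mathcal K,W]-[\TT,\phi])\pf_1$ modulo order $6$. The right side itself has order $6$.

Every remaining term contains $R$, or one of the factors $W$, $\phi$, $[\TT,\phi]$, $G'$, $bV_+$, or both $V_+$ and $\sG$, possibly differentiated. Each of these contributes $am\,r^{-1}$ times an operator built from $\CC$ and $\dk$. Dividing by $|q|^2$ gives the stated weights.
\end{proof}

In a perturbation of Kerr, we define $\pft$ and $\widetilde L[A]$ by the same expressions in $\qf$, $u$, $\dk$ and the coefficients in $\CC$.

\section{The nonlinear equations}\label{secP}

Call an operator \emph{admissible} if it is a sum of products of elements of $\CC$ and $\dk$. Write $Y_3=r\nab_3$ and $Y_4=r\nab_4$; note that $Y_3$ is not admissible. An \emph{admissible expression} is $S_2\qf+S_1Y_3u+S_0u$ with each $S_j$ admissible. We write $\equiv$ for equality modulo $r^2$ times terms of the form \eqref{err}.

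\subsection{Commutation formulas}

\begin{lemma}\label{lemcomm}
Let $x,y\in\dk\cup\CC$. Then
\begin{align*}
[x,y]&=\cA+r^2\Ga_g\dk^{\le1},\\
[Y_4,x]&=r^{-1}\cA+r\Ga_g\dk^{\le1},\\
[Y_3,x]&=(\CC+r\Ga_b)Y_3+\cA+r\Ga_b\dk^{\le1},
\end{align*}
where $\cA$ denotes admissible operators of order at most one. The terms without $\Ga_g,\Ga_b$ are given by the same formulas as in Kerr. Also $x(r)\in r(\CC+r\Ga_b)$ for $x\in\dk$.
\end{lemma}

\begin{proof}
The commutation formulas and the Gauss identity of \cite[Section 2]{GKS20} read as follows, with zeroth order terms listed in brackets:
\begin{align*}
[\nab_3,\nab]&=-\un\chi\cdot\nab+(\eta-\zeta)\nab_3+\un\xi\nab_4+(\un\beta,\ \un\chi\eta,\ \chi\un\xi),\\
[\nab_4,\nab]&=-\chi\cdot\nab+(\un\eta+\zeta)\nab_4+\xi\nab_3+(\beta,\ \chi\un\eta,\ \un\chi\xi),\\
[\nab_4,\nab_3]&=2\omega\nab_3-2\un\omega\nab_4+2(\un\eta-\eta)\cdot\nab+({}^*\!\rho,\ \eta\un\eta,\ \xi\un\xi),\\
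[\nab_1,\nab_2]&=\tfrac12\big({}^{(a)}\tr\chi\,\nab_3+{}^{(a)}\tr\un\chi\,\nab_4\big)+(\rho,\ \chi\un\chi).
\end{align*}
In Kerr, $\tr X-2/r$, $\tr\un X+2/r$, $H$, $\un H$, $Z$, $\omega$, $\nab_3\jk$ and $\nab_4\jk$ lie in $r^{-2}\CC$. Moreover $P\in r^{-3}\CC$ and $e_4(r)-1\in r^{-1}\CC$. Insert these values and the definitions of $\Ga_g,\Ga_b$. In $[Y_4,r\nab]$ the leading terms $re_4(r)\nab$ and $-\frac12r^2\tr\chi\nab$ cancel, and $r^2\xi\nab_3=r\Ga_g\nab_3$. The commutators with $\CC$ follow from the chain rule.
\end{proof}

\subsection{The equations for $A$ and $\qf$}

We use three facts from \cite{GKS20,GKS22}. The first is \eqref{gRW}. In Kerr it holds without error term for every solution of the linear Teukolsky equation. The canonical form of the wave operator gives
\begin{equation}\label{boxY}
r^2\square_s=-Y_3(Y_4+1)+\text{admissible}+r^2\Ga_g\dk^{\le1},\qquad s=0,2.
\end{equation}
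Hence \eqref{gRW} implies
\begin{equation}\label{rule0}
Y_3(Y_4+1)\qf\equiv\text{an admissible expression}.
\end{equation}

The second is \cite[Proposition 5.2.4]{GKS22}:
\[
(\qb/q)\qf=r^2\,{}^{(c)}\nab_3{}^{(c)}\nab_3u+r^4\Ga_b\cdot\nab_3^{\le1}A.
\]
Since $\un\omega\in\Ga_b$, it gives
\begin{equation}\label{rule1}
Y_3^2u\equiv(\qb/q)\qf-Y_3u.
\end{equation}

The third is the Teukolsky equation, see \cite[Section 5.1]{GKS22}:
\[
\mathcal L(A)=r^{-1}\dk^{\le1}(\Ga_g\cdot B)+\dk^{\le1}(\Xi\cdot B)+\Ga_b\cdot\Ga_g\cdot A.
\]
Here $\mathcal L$ is $-\nab_4\nab_3+\eth\ethb$ plus lower order terms. Their coefficients are formed from the Ricci coefficients, their first derivatives, and $P$. The coefficient of $\nab_3$ is a linear combination of $\tr X$, $\overline{\tr X}$ and $\omega$. Linearizing the coefficients, we get
\begin{equation}\label{rule2}
\begin{split}
Y_4Y_3u&=(r\eth)(r\ethb)u+\CC Y_3u+\dk^{\le1}u+e,\\
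e&=r^3\dk^{\le1}(\Ga_g\cdot B)+r\Ga_g\cdot Y_3u+r\dk^{\le2}(\Ga_b\cdot u).
\end{split}
\end{equation}
By inspection of \eqref{err}, $e\equiv0$ and $Y_3e\equiv0$. Apply $Y_3$ to \eqref{rule2} and use Lemma \ref{lemcomm} and \eqref{rule1}. This yields
\begin{equation}\label{rule3}
Y_4\qf\equiv\CC\,(r\eth)(r\ethb)Y_3u+\text{an admissible expression of order at most two in }A.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

Both $\pf$ and $\pft$ have the form $S_2\qf+S_0u$ with $S_2,S_0$ admissible. For $\pf$ this uses the cancellation of the leading terms in $4r\sN_2+r^2\sN_1$. Let $\mathcal F$ be $r^2$ times the difference between the left side and the linear coupling, in either equation. We must show that $\mathcal F\equiv0$.

{\bf Step 1.} \emph{$\mathcal F$ is equivalent to an admissible expression.} Let $S$ be admissible, and write
\[
Y_3(Y_4+1)S=Y_3S(Y_4+1)+Y_3[Y_4,S].
\]
By the second formula of Lemma \ref{lemcomm}, $Y_3[Y_4,S]$ is admissible up to terms with a factor $r^2\dk^i\Ga_g$. By the third, $Y_3S=S^\sharp Y_3+S'$, where $S^\sharp$ and $S'$ are admissible up to terms with a factor $\dk^i(r\Ga_b)$.

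For $S_2\qf$ we now use \eqref{rule0}. For $S_0u$ we commute $Y_3(Y_4+1)u$ into an admissible expression. The claim follows from \eqref{boxY}, since the potentials and the couplings also give admissible expressions.

{\bf Step 2.} \emph{Normal form.} Lemma \ref{lemcomm} allows us to reorder admissible products, up to errors and terms of lower order in $A$. So we may move coefficients to the left, and any chosen factor $Y_4$ or $\nab_3$ to the right. We then replace
\begin{itemize}
\item $Y_4\qf$ by \eqref{rule3}, and $Y_4Y_3u$ by \eqref{rule2};
\item $\nab_3u$ by $r^{-1}Y_3u$, and $\nab_3Y_3u=r^{-1}Y_3^2u$ by \eqref{rule1}.
\end{itemize}
At a fixed order in $A$, each replacement lowers the number of factors $Y_4$, or keeps it and lowers the number of factors $\nab_3$. So the process terminates. It shows that $\mathcal F$ is equivalent to a combination, with coefficients in $\CC$, of
\[
(r\eth)^i(r\ethb)^j\nab_3^l\qf,\qquad (r\eth)^i(r\ethb)^jY_3u,\qquad (r\eth)^i(r\ethb)^jY_4^lu.
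\]

{\bf Step 3.} \emph{The coefficients vanish.} They are computed from the Kerr parts of the rules above and from $|\jk|^2=\sin^2\th$. So they are given by the same functions of $(r,\cos\th)$ as in Kerr. There, by Propositions \ref{propQ} and \ref{propreal}, the combination annihilates all Teukolsky solutions. Its principal symbol must therefore vanish on the null cone.

The symbols of the listed terms are distinct monomials, none divisible by the symbol of $\nab_3\nab_4$. Such monomials are linearly independent on the null cone. By descending induction on the order, all coefficients vanish. \qed

\section{Optimality}\label{secO}

Throughout, $am\ne0$, and we shrink the domain of $Q$ when needed. By \eqref{box} and \eqref{teuk}, after renaming $V$, we may assume that $(\TT_{0,s}+V)Q-L$ annihilates the solutions of $\TT_{2,2}\Phi=0$. By the Cauchy--Kovalevskaya theorem it is then a left multiple of $\TT_{2,2}$.

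We shall continue the coefficients of $Q$ to the complex curves $\Sigma_\pm=\{r=\pm z\}$. Gaining one derivative forces $s=0$ and $V\sim\ga_\pm V_\pm$ at $\Sigma_\pm$, with $\ga_++\ga_-=4$. Gaining three forces $\ga_\pm\in\{0,1\}$.

\subsection{Symbols}

Replace $\pr_t$ by $\nu$ and $a^2\pr_t+a\pr_\varphi$ by $k$, so that $K_r=\nu r^2+k$ and $K_z=\nu z^2+k$. Let $\xi_r,\xi_z$ be the symbols of $D_r,D_z$. The null cone is
\[
\De\xi_r^2+2K_r\xi_r=\Th\xi_z^2+2K_z\xi_z=:\la.
\]
With $p_r=\De\xi_r+K_r$ and $p_z=-\Th\xi_z-K_z$, we have
\[
p_r^2=K_r^2+\la\De,\qquad p_z^2=K_z^2+\la\Th,\qquad \frac1{\xi_r}=\frac{K_r+p_r}\la,\qquad \frac1{\xi_z}=\frac{K_z-p_z}\la.
\]
Write $c=(\nu,k,\la)$, with degrees $1,1,2$. A \emph{symbol} is a homogeneous expression $\sum_{i,j\in\{0,1\}}g_{ij}p_r^ip_z^j$, where the $g_{ij}$ are polynomials in $c$ with coefficients depending on $(r,z)$. A \emph{rational symbol} is a symbol divided by $F(c)(p_rp_z)^n$, with $F$ a homogeneous polynomial.

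The null geodesic flow is $\sX=p_r\pr_r+p_z\pr_z$, at fixed $c$. It is preserved up to sign by
\begin{equation}\label{sym}
(p_r,p_z)\mapsto(-p_r,-p_z),\qquad (z,p_z)\mapsto(-z,-p_z).
\end{equation}
The symbols $g_\pm=(p_r\pm p_z)/(r\mp z)$ of $G_\pm$ satisfy, by \eqref{commG},
\begin{equation}\label{Xg}
2\sX g_\pm=2\nu(K_r-K_z)+\la V_\pm.
\end{equation}

Let $\Phi_s$ be the formal WKB solution of $T^r_s\Phi_s=T_s^z\Phi_s=\la\Phi_s$ with leading phase $\int\xi_r\,dr+\int\xi_z\,dz$. It is a product of a radial and an angular factor. In either variable, the Leibniz rule gives
\begin{equation}\label{shift}
T_{s-n}D^n-D^nT_s=\mathrm{const}\cdot D^n+2n(2s-n)\nu D^{n-1}.
\end{equation}

\subsection{First integrals}

\begin{lemma}\label{lemcont}
Let $F(c)$ be a homogeneous polynomial, possibly zero, and let $\ell$ be a symbol of degree one with rational coefficients. Let $g$ be a symbol with smooth coefficients such that $\sX g+\ell g=f$ modulo $F$. Suppose that the coefficients of $f$ continue analytically along all paths avoiding some algebraic curve in $\C^2$. Then so do those of $g$ modulo $F$, for a possibly larger curve.
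\end{lemma}

\begin{proof}
This is a first order linear system with rational coefficients. Its symbol at a complex covector $(\eta_r,\eta_z)\neq0$ is multiplication by $\eta_rp_r+\eta_zp_z$. The symbol is injective unless $\eta_r^2p_r^2-\eta_z^2p_z^2$ vanishes on a component of $\{F=0\}$.

So injectivity fails only where $p_r^2$ and $p_z^2$ are linearly dependent on such a component. This is an algebraic condition on $(r,z)$, and it does not hold identically. Indeed the $p_z^2$ do not all vanish on a curve. As $r$ varies, the $p_r^2$ span $\nu^2,\nu k,k^2,\la$, and these are not all proportional on a curve.

Thus the system is of finite type off an algebraic curve \cite{Sp}. That is, all derivatives of some fixed order are rational linear combinations of lower derivatives and of derivatives of $f$. The resulting linear ODEs along paths give analyticity and the continuation.
\end{proof}

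The set $\{\la=0\}$ consists of the four lines $\La_{\ep\ep'}=\{p_r=\ep K_r,\ p_z=\ep'K_z\}$, where $\ep,\ep'=\pm$. They meet in pairs where $K_r=0$ or $K_z=0$, and they are permuted transitively by \eqref{sym}.

Set $\nu=1$. Near $\La_{++}$, a rational symbol with holomorphic coefficients is a Laurent series in $\la$ with coefficients in the ring $\RR$ defined as follows. Its elements are polynomials in $k$, with coefficients holomorphic on a bidisc, divided by $F(k)(K_rK_z)^n$. On $\La_{++}$ the flow is $\sX_0=K_r\pr_r+K_z\pr_z$. It has the first integral
\[
J=\frac{rz+k}{r-z},\qquad J^2+k=\frac{K_rK_z}{q^2},\qquad \pr_rJ=-\frac{K_z}{q^2},\qquad \pr_zJ=\frac{K_r}{q^2}.
\]
Let $\RR_0=\C(k)[J,(J^2+k)^{-1}]$.

\begin{lemma}\label{lemedge}
Let $y,y_0,y_1,y_2\in\RR$.
\begin{enumerate}
\item If $\sX_0y=0$, then $y\in\RR_0$. If moreover $y$ is polynomial in $k$, then $y\in\C[J,k]$.
\item If $\sX_0y\in\RR_0$, then $\sX_0y=0$.
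\item If $\sX(y_0+\la y_1)=O(\la^2)$, then $y_0$ and $y_1$ are rational in $(r,z,k)$.
\item If $\sX(y_0+\la y_1+\la^2y_2)=O(\la^3)$, then $y_0\in\C(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After multiplying by $F(k)(J^2+k)^n$, we may assume $y=\sum_{j=0}^na_jk^{n-j}$. With $x=(r+z)/2$ and $\vartheta=q\pr_q$,
\[
\sX_0=k\pr_x+(x^2+q^2/4)\pr_x+2x\vartheta.
\]
So $a_0$ depends only on $q$. Inductively, $a_j$ is a polynomial in $x$ of degree at most $2j$. Its coefficient of $x^{2j}$ is a nonzero multiple of $\vartheta(\vartheta+1)\cdots(\vartheta+j-1)a_0$. The last equation gives $\vartheta(\vartheta+1)\cdots(\vartheta+n)a_0=0$, so $a_0=\sum_{j\le n}c_jq^{-j}$. Subtract $\sum c_jJ^jk^{n-j}$ from $y$ and use induction on $n$.

(2) Suppose $\sX_0y=\psi_0\ne0$, and let $t=y/\psi_0$. As $K_z\pr_z$ commutes with $\sX_0$, part (1) applies to $\psi_0^2K_z\pr_zt$. Hence, for a rational function $\psi$,
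\[
dt=\psi(J,k)\,dJ+dr/K_r\qquad\text{at fixed }k.
\]
For generic $k$, $t$ is meromorphic on the bidisc, so $dt$ has no residues there.

Take $k=-x^2$ with $x$ in the $z$-disc. At $z=x$ we have $J=x$, so $\Res_{J=x}\psi(J,-x^2)=0$. This residue is rational in $x$, so it vanishes for generic $x\in\C$. Now take $x$ in the $r$-disc. At $r=x$ we have $J=-x$, so $dt$ has residue $1/(2x)\ne0$. This is a contradiction.

(3), (4) The function $\int dr/p_r-\int dz/p_z$ is a first integral, and
\[
\frac1{p_r}=\frac1{K_r}-\frac{\la\De}{2K_r^3}+\frac{3\la^2\De^2}{8K_r^5}+\dots,
\]
with the same expansion in $z$. Each term integrates to a rational function plus a multiple of $\int dx/K$, and only the even part of the numerator contributes to this multiple. The even parts of $\De(x)$ and $\Th(x)$ agree. Those of $\De^2$ and $\Th^2$ differ by $4m^2x^2$, and this contributes because $\int_{\mathbb R}x^2(x^2+k)^{-5}dx\neq0$ for $k>0$.

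After division by a function of $c$, the first integral thus becomes
\[
\tau_0+\la\rho_1+\la^2\Big(\rho_2+\kappa\int\frac{dr}{K_r}\Big)+O(\la^3),\qquad \tau_0=\int\frac{dr}{K_r}-\int\frac{dz}{K_z}.
\]
Here $\rho_1,\rho_2\in\RR$ are rational and $0\ne\kappa\in\C(k)$. An element $G\in\RR_0$ is a function of $(\tau_0,k)$, with derivative $G'=K_r\pr_rG\in\RR_0$. Substituting the series for $\tau_0$ extends $G$ to a first integral
\[
\widehat G=G+\la\rho_1G'+\la^2\Big(\kappa G'\int\frac{dr}{K_r}+\RR\Big)+O(\la^3).
\]
By (1), $y_0\in\RR_0$ and $G_1=y_1-\rho_1y_0'\in\RR_0$. This proves (3). In case (4), subtract $\widehat y_0+\la\widehat G_1$. At order $\la^2$ we find $y\in\RR$ with $\sX_0y=\kappa y_0'$. By (2), $y_0'=0$.
\end{proof}

\begin{corollary}\label{corfirst}
A rational symbol with holomorphic coefficients which is annihilated by $\sX$ is a rational function of $c$.
\end{corollary}

\begin{proof}
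Apply Lemma \ref{lemedge}(4) to the successive Laurent coefficients. The symbol is then independent of $(r,z)$. It cannot branch at $p_r=0$ or $p_z=0$, since these loci move with $(r,z)$.
\end{proof}

\subsection{A residue computation}

On $\Sigma_+$ we have $p_r^2-p_z^2=-2m\la r$. So for $\la\ne0$ the flow is transverse to $\Sigma_+$ at generic points, and the same holds for $\Sigma_-$. For $f$ meromorphic near $\Sigma_+$, let $\Res f$ be the residue of $f\,d\tau$ along the orbit through $(r,r)$, where $\tau$ is the flow parameter.

We work near $\La_{++}$ with $\nu=1$, and write
\[
K=r^2+k,\qquad w=K^{-2},\qquad \pr_w=-\frac{K^3}{4r}\pr_r,\qquad \NN(f,g)=\De\,\pr_rf\,\pr_rg-\Th\,\pr_zf\,\pr_zg.
\]

\begin{lemma}\label{lemres}
\begin{enumerate}
\item If $q^2f$ is holomorphic up to $\la=0$, then $\Res f=O(\la^{-2})$.
\item If $f=rq^{-4}+v_1(r)q^{-3}+\dots$ is independent of $c$, then $\Res f\not\equiv0$.
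\item We have $\Res\NN(g_+,g_+)=128(m\la)^{-3}\pr_w^3\big(w(r^2-mr+a^2)\big)+O(\la^{-2})$. The leading coefficient is not constant in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(x)=(K(x)^2+\la\Th(x))^{1/2}$. Parametrize the orbit by $\si=\int_z^rdx/\pi$, which vanishes on $\Sigma_+$. Evaluating $\pi$ and $\Th$ at $r$, we have
\[
q=\si\pi\big(1-\tfrac12\si\pi'+O(\si^2)\big),\qquad
\frac{d\tau}{d\si}=\frac\pi{p_r-\pi}=-\frac{K^2}{m\la r}\Big(1+\frac{\la w}4(\De+3\Th)+O(\la^2)\Big).
\]
On functions of $r$,
\[
\pr_\si=\frac4{m\la}\Big(1+\frac{3\la w}4(\De+\Th)+O(\la^2)\Big)\pr_w.
\]
This proves (1). For $f=f_0q^{-4}+f_1q^{-3}+\dots$, with $f_j=f_j(r,c)$ regular at $\la=0$, it gives
\[
\Res f=\tfrac16\pr_\si^2(\pr_\si E_0+3E_1)+O(\la^{-2}),
\]
where
\[
E_0=-\frac{wf_0}{m\la r}\Big(1+\frac{\la w}4(\De-5\Th)\Big),\qquad E_1=-\frac1{m\la}\Big(4wf_0+\frac{f_1}{rK}\Big).
\]

(2) Here $f_0=r$ and $f_1=v_1$. We obtain
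\[
\pr_\si E_0+3E_1=-\frac4{m^2\la^2}-\frac1{m\la}\Big(2rw+\frac{6v_1+1}{2rK}+e\Big)+O(1),
\]
where $e$ is an even rational function of $r$. If $\Res f\equiv0$, the bracket is affine in $w$, hence even in $r$. Then $v_1$ is rational, and the odd part of $(6v_1+1)/r$ is $-4r/K$. This is impossible, since $v_1$ does not depend on $k$.

(3) With $S=p_r+p_z$,
\[
q^4\NN(g_+,g_+)=(\De(r)-\Th(z))S^2-2qS(\De\pr_rp_r+\Th\pr_zp_z)+O(q^2).
\]
Hence $f_0=-8mrK^2\big(1+\frac{\la w}2(\De+\Th)\big)+O(\la^2)$ and $f_1=8rK^2-16rK\De+O(\la)$. It follows that
\[
E_0=\frac8\la-12mrw+O(\la),\qquad E_1=\frac{16\Th-8K}{m\la}+O(1)=\frac{16}{m\la}\pr_w(w\Th)+O(1).
\]
So $\pr_\si E_0+3E_1=\frac{48}{m\la}\pr_w(w(\Th-mr))+O(1)$, which gives the formula. Since $w(\Th-mr)$ is not even in $r$, it is not a polynomial in $w$.
\end{proof}

\subsection{The first transport equation}

\begin{proposition}\label{propfirst}
Let $h$, of degree $-1$, be a symbol with smooth coefficients divided by a polynomial in $c$. Suppose that, for a smooth function $V$ and a constant $\mu$,
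\begin{equation}\label{first}
2\sX h+V+2\nu(4K_r-\mu K_z)/\la=0.
\end{equation}
Then $\mu=4$. After subtracting a function of $c$, $h$ has at most a simple pole at $\la=0$. Moreover there are constants with $\ga_++\ga_-=4$ such that, after analytic continuation, $h+\ga_\pm g_\pm/\la$ is holomorphic at generic points of $\Sigma_\pm$.
\end{proposition}

\begin{proof}
Write $h=g/(\la^lF_1)$ with $l\ge2$ and $F_1$ prime to $\la$. Modulo $\la^lF_1$, the function $V$ drops out of the equation for $g$. As $\deg g<\deg(\la^lF_1)$, Lemma \ref{lemcont} continues $g$, and therefore $V$, analytically.

{\bf Step 1.} \emph{We may take $l=2$.} Near $\La_{\ep\ep'}$,
\[
\sX\big(h+\nu(4\ep r-\mu\ep'z)/\la\big)=O(1).
\]
If $l\ge3$, Lemma \ref{lemedge}(4) shows that on each line $g$ is a polynomial in $(\nu,k)$ alone. These four polynomials agree where the lines meet. The meeting points move with $(r,z)$, so the polynomials are equal. Subtracting this polynomial from $g$ lowers $l$.

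When $l=2$, Lemma \ref{lemedge}(3) shows that the coefficients of $\la^{-2}$ and $\la^{-1}$ in $h$ are rational in $(r,z)$ on each line.

{\bf Step 2.} \emph{$h$ and $V$ are meromorphic at generic points of $\Sigma_\pm$.} For degree reasons, each $g_{ij}$ is determined by finitely many of its jets in $c$. These are taken at generic points of the components of $\{\la^2F_1=0\}$, to an order less than the multiplicity of the component.

The jets on $\{\la=0\}$ are rational by Step 1. At the other points $\la\ne0$, and $\sX g=0$ modulo $F_1$. So for each choice of the signs of $p_r,p_z$, the jets of $g$ solve a triangular system of holomorphic ODEs along a flow transverse to $\Sigma_\pm$. They therefore extend holomorphically across $\Sigma_\pm$.

{\bf Step 3.} \emph{The poles of $h$ are simple.} By \eqref{sym} it suffices to consider $\Sigma_+$. Suppose that $h$ has a pole of order $d\ge1$ there. Then $V=v(r)q^{-d-1}+\dots$ with $v\not\equiv0$, and the coefficient of $q^{-d}$ in $h$ is
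\begin{equation}\label{top}
\frac v{2d(p_r-p_z)}=-\frac{v\,(p_r+p_z)}{4dm\la r}.
\end{equation}
Near $\La_{++}$, take $\nu=1$, use the coordinates $(r,q)$, and give $q$ and $\la$ weight one. Since $l=2$, the parts of lowest weight of $\sX$ and $h$ are
\[
K\pr_r+\Big(K'q-\frac{m\la r}K\Big)\pr_q,\qquad b_1\la^{-1}q^{-d}+b_2\la^{-2}q^{1-d},\qquad\text{where}\quad b_1=-\frac{vK}{2dmr}.
\]
At this weight, the negative powers of $\la$ in \eqref{first} give
\[
Kb_2'=(d-1)K'b_2,\qquad Kb_1'-dK'b_1+(d-1)\,mrb_2/K=0.
\]
If $d=1$, then $b_1$ is a multiple of $K$, so $v=4m\ga_+r$ for a constant $\ga_+$.

If $d\ge2$, then $v/r=K^{d-3}(c_1+c_2K^2)$, where $c_1,c_2$ depend only on $k$. The left side is independent of $k$, so it cannot have a zero or a pole at $r^2=-k$. This forces $d=3$, and then $v/r$ is constant. But $\Res V\equiv0$ by \eqref{first}, because $h$ is meromorphic. This contradicts Lemma \ref{lemres}(2).

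So $d\le1$. By \eqref{top}, $h+\ga_+g_+/\la$ is holomorphic at $\Sigma_+$, with $\ga_+=0$ if there is no pole. The constant $\ga_-$ is defined in the same way.

{\bf Step 4.} \emph{Matching the four lines.} Let $\ga=\ga_++\ga_-$ and $h'=h+(\ga_+g_++\ga_-g_-)/\la$. By \eqref{Xg},
\[
\sX h'=O(1)-\nu\big((4-\ga)K_r-(\mu-\ga)K_z\big)/\la.
\]
By Lemma \ref{lemedge}(1), the coefficient of $\la^{-2}$ in $h'$ on $\La_{++}$ is a polynomial in $J$ over $\C(k)$. It has no pole on $\Sigma_+$, so it lies in $\C(k)$. The same holds on the other lines by \eqref{sym}. As in Step 1, we remove it by subtracting a function of $c$.

The same argument at the next order shows, with $\nu=1$, that
\[
\la h'|_{\La_{\ep\ep'}}+\ep(4-\ga)r-\ep'(\mu-\ga)z=G_{\ep\ep'}(k)
\]
for rational functions $G_{\ep\ep'}$. The lines $\La_{++}$ and $\La_{-+}$ meet at $k=-r^2$. Therefore
\[
2(4-\ga)r=(G_{++}-G_{-+})(-r^2).
\]
The right side is even in $r$, so $\ga=4$. The intersection of $\La_{++}$ and $\La_{+-}$ at $k=-z^2$ gives $\ga=\mu$ in the same way.
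\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

{\bf Step 1.} \emph{Gain of one derivative.} Let $Q_*=D_r^2D_z^{2-s}$, with symbol $\si_*$, and let $\mu=4-s^2$. By \eqref{shift},
\begin{equation}\label{Qstar}
\TT_{0,s}Q_*\Phi_2=\Big(\mathrm{const}+\frac{8\nu}{\xi_r}-\frac{2\mu\nu}{\xi_z}+\text{terms of negative degree}\Big)Q_*\Phi_2.
\end{equation}
Let $\si_0$ be the principal symbol of $Q$ on the null cone. Then $Q\Phi_2=(\si_0/\si_*+\dots)Q_*\Phi_2$, and the leading order of the equation is $\sX(\si_0/\si_*)=0$. The quotient $\sX\si_*/\si_*$ is a symbol of degree one. So Lemma \ref{lemcont} and Corollary \ref{corfirst} show that $\si_0/\si_*$ is a rational function of $c$.

Composing $Q$ on the right with a homogeneous polynomial in $\nu,k,T_2^z$ preserves the gain. We may thus assume that $\si_0/\si_*$ is a polynomial $F(c)$. Modulo $\TT_{2,2}$, the operator $Q-Q_*F(\nu,k,T_2^z)$ then has order at most $N-1$. Call $\si_1$ its symbol of that order.

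If $Q$ gains one derivative, the next order of the equation and \eqref{Qstar} show that
\[
h=\si_1/\si_0+\nu(4r+\mu z)/\la
\]
satisfies \eqref{first}, with $V$ changed by a constant. Since $\si_*$ divides a power of $\la$, Proposition \ref{propfirst} applies. It gives $\mu=4$, that is $s=0$. This proves part (1).

{\bf Step 2.} \emph{The next two transport equations.} Now let $s=0$, and suppose that $Q$ gains three derivatives. The next two symbols of $Q$ satisfy equations as in Lemma \ref{lemcont} with zero modulus. Their right sides are built from $V$ and the preceding symbols. So they also continue analytically.

By \eqref{shift} with $n=2$, we can write
\[
Q\Phi_2=F\,\Phi_0\exp(h_1+h_2+h_3+\dots),\qquad \deg h_j=-j.
\]
Each $h_j$ is the sum of a rational symbol, a function of $(r,c)$ and a function of $(z,c)$. In $h_1$, the derivatives of the last two are linear combinations of $1/p$ and $\nu/(p\xi)$. By Proposition \ref{propfirst}, up to a function of $c$,
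\[
h_1=-\ga_+g_+/\la+\text{a term which is holomorphic at }\Sigma_+\text{ and }O(\la^{-1}).
\]
Inserting the expansion in the equation, we find
\begin{equation}\label{WKB}
\begin{gathered}
2\sX h_1+V=0,\qquad 2\sX h_2+\mathcal D_0h_1=0,\\
2\sX h_3+\mathcal D_0h_2+\mathcal D_1h_1+\NN(h_1,h_1)=0.
\end{gathered}
\end{equation}
The linear differential operators $\mathcal D_0,\mathcal D_1$ depend only on $\Phi_0$. They are holomorphic at $\Sigma_\pm$ for generic $c$. The system has the same form after the reflection $z\mapsto-z$, which is an isometry of Kerr.

By Proposition \ref{propQ}, $Q_1\Phi_1$ gives a second solution $(h_j^\circ)$ of \eqref{WKB}, with potential $V_+$. It is meromorphic at $\Sigma_+$. Moreover $h_1^\circ+g_+/\la$ is holomorphic there and $O(\la^{-1})$.

{\bf Step 3.} \emph{The obstruction.} Let $y_j=h_j-\ga_+h_j^\circ$. Then $y_1$ is holomorphic at $\Sigma_+$. By the second equation of \eqref{WKB} and transversality, so is $y_2$. The third equation becomes
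\[
2\sX y_3=\text{holomorphic}-\ga_+(\ga_+-1)\NN(h_1^\circ,h_1^\circ)-2\ga_+\NN(h_1^\circ,y_1).
\]
The right side is single valued near $\Sigma_+$. So the increment of $y_3$ around $\Sigma_+$ is annihilated by $\sX$. This increment is a rational symbol, because $h_3^\circ$ and the functions of $(r,c)$ and $(z,c)$ are single valued there. By Corollary \ref{corfirst}, it depends only on $c$.

On the other hand, the increment equals $2\pi i\Res(\sX y_3)$. By parts (1) and (3) of Lemma \ref{lemres},
\[
\Res(\sX y_3)=-\frac{64\,\ga_+(\ga_+-1)}{m^3\la^5}\,\pr_w^3\big(w(r^2-mr+a^2)\big)+O(\la^{-4}).
\]
This is independent of $r$ only if $\ga_+\in\{0,1\}$. The reflection $z\mapsto-z$ gives $\ga_-\in\{0,1\}$. Since $\ga_++\ga_-=4$, we have reached a contradiction. This proves part (2). \qed

\end{document}
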